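\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\entred}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ttr}{T_{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\bf A skewed ES-BGK model for polyatomic gases:\\
an H-theorem with prescribed relaxation of all energies and heat fluxes}

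\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a BGK model for gases with any number of rotational, vibrational or electronic modes. Its target distribution is explicit and nonnegative, and the H-theorem holds arbitrarily far from equilibrium. The model satisfies the Landau-Teller equations exactly and recovers a prescribed relaxation matrix for the translational and internal heat fluxes. The Prandtl number and the thermal conductivity of each mode can therefore take any positive values. The two conditions imposed on the relaxation rates are necessary, up to a degenerate case. The target uses velocity moments up to order six, and we prove that the heat fluxes alone would not be sufficient. For rotors and harmonic oscillators, the model reduces exactly to a system whose only kinetic variable is the velocity.
\end{abstract}

\tableofcontents

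\section{Introduction}

Around a vehicle that enters the upper atmosphere, the gas is both rarefied and hot. The translation, rotation and vibration of its molecules are out of equilibrium with each other, and each of these modes stores a part of the energy and carries a part of the heat flux. To compute such flows at a reasonable cost, the Boltzmann collision operator is often replaced by a relaxation term $(\G[f]-f)/\tau$, following~\cite{bgk}. The target $\G[f]$ should be nonnegative, should give the conservation laws and the H-theorem, and should reproduce the relaxation rates of the real gas. Two families of models are in common use, and each meets only some of these requirements.

In the ES-BGK family~\cite{holway}, the target is a Gaussian. Andries et al.~\cite{ALPP} proved the H-theorem, including for rotating molecules. Dauvois, Mathiaud and Mieussens~\cite{DMM} added the discrete levels of a harmonic oscillator, with adjustable rotational and vibrational relaxation times. Mathiaud, Mieussens and Pfeiffer~\cite{MMP} then obtained the exact Landau-Teller and Jeans equations. Their H-theorem is for diatomic molecules, with $2/3<\Pr\le1$ and $\tau/\tau_{rot}+\tau/\tau_{vib}\le3/5$, and they left the case of several oscillators open. General internal spectra are treated in~\cite{AMR,BP}. In all these models the target is even in the peculiar velocity. All the heat fluxes thus decay at the same rate $1/\tau$, and the translational and internal conductivities cannot be fitted separately.

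In a real gas, these fluxes relax at different rates and are coupled through a matrix~\cite{MM62,Liu}. This matters in rarefied flows: thermal transpiration, for instance, depends on the translational conductivity rather than on the total one (see~\cite{LW}). The second family accounts for such effects by multiplying a Maxwellian by a cubic polynomial. It contains the models of Shakhov~\cite{shakhov} and Rykov~\cite{rykov}, their extensions~\cite{RS,PT}, and the model of Li and Wu~\cite{LW}, which recovers the whole matrix. These targets take negative values, and the available H-theorems are linearized or restricted to a neighborhood of equilibrium~\cite{RS,BY}. Nonnegative targets can also be defined implicitly, by minimizing the entropy or a substitute for it under moment constraints~\cite{schneider,BPS}. To our knowledge, no earlier model combines positivity, the H-theorem for the Boltzmann entropy, and a prescribed relaxation matrix.

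Here we construct such a model. The data are the relaxation time of the stress, one relaxation time for each internal mode, and the relaxation matrix of the heat fluxes. Under two conditions on these data, \eqref{P1} and~\eqref{P2} below, we prove the following.
\begin{itemize}
\item The target is nonnegative, and the conservation laws and the H-theorem hold without any assumption of closeness to equilibrium. The number of modes is arbitrary, and their spectra need not be harmonic.
\item The stress and the internal energies obey their relaxation laws exactly. The heat fluxes obey theirs to first order, and exactly near equilibrium for a variant of the model. Every positive Prandtl number and every set of positive partial conductivities can be obtained.
\item Condition~\eqref{P1} is necessary for any kinetic model with these relaxation laws, and so is the semidefinite form of~\eqref{P2}.
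\end{itemize}
The model of~\cite{MMP} is a special case, for which the bound $3/5$ is improved to $3/2$.

The construction has two ingredients. The Gaussian is multiplied by $1+\chi(\psi)$, where $\psi$ is a polynomial of Shakhov type and $\chi$ is bounded and odd. This way of skewing a density is borrowed from statistics~\cite{azzalini}. The heat fluxes that enter $\psi$ are then normalized by a Gram matrix computed with $f$ itself, instead of the Maxwellian. With this normalization, the entropy of $f$ always pays for the skewness of the target. We also show that no target depending only on the Gaussian moments and the heat fluxes can achieve this.

Sections~\ref{sec:thermo} and~\ref{sec:kin} describe the gas and the relaxation laws. The model and its H-theorem are given in section~\ref{sec:model}, its relaxation rates in section~\ref{sec:relax}, and its Navier-Stokes limit in section~\ref{sec:CE}. The reduced model is derived in section~\ref{sec:red}, and the necessity results are proved in section~\ref{sec:opt}.

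\section{Internal energies of polyatomic perfect gases}\label{sec:thermo}

\subsection{The internal modes at equilibrium}

We consider $K\ge0$ internal modes, in a setting similar to that of~\cite{BBG}. Mode $k$ is a set of states $I_k$, with a measure $dI_k$ and a nonconstant specific energy $\eps_k(I_k)$ whose essential infimum is $0$. We assume that $Z_k(\beta)=\int e^{-\beta\eps_k}dI_k$ is finite for $\beta>0$. We also assume that the mode is either \emph{finite} (it has finitely many states) or \emph{infinite} (its total measure is infinite).

At temperature $T$, the mode follows the Gibbs law $e^{-\beta\eps_k}/Z_k(\beta)$ with $\beta=1/RT$. Its mean energy is $e_k(T)$, its heat capacity is $c_k(T)=e_k'(T)>0$, and we assume that
\[
\bar c_k=\sup_{T>0}c_k(T)<+\infty .
\]
Since $e_k(0^+)=0$, we have $e_k(T)\le\bar c_kT$. These assumptions hold for:
\begin{itemize}
\item a rotor with $\delta$ degrees of freedom: $\eps=I>0$, with measure $I^{\delta/2-1}dI$ and $\bar c=\delta R/2$;
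\item a harmonic oscillator: $\eps=iRT_0$, $i\in\mathbb N$, with $\bar c=R$;
\item any finite set of levels, such as those of an anharmonic oscillator or electronic levels.
\end{itemize}
For translation we set $e_{tr}(T)=\frac32RT$ and $c_0=\frac52R$. The heat capacities of the gas are $c_p=\sum_{k=0}^Kc_k$ and $c_v=c_p-R$.

\subsection{Mathematical properties of the energy functions}

Each $E\in(0,\sup\eps_k)$ is the mean energy of exactly one Gibbs law, which we denote by $g_k[E]$. Its parameter $\beta$ is positive for an infinite mode, and may have either sign for a finite one. Let $V_k(E)$ be the variance of $\eps_k$ under this law, and let $\sigma_k(E)=-\int g_k[E]\log g_k[E]\,dI_k$. The classical relations are
\[
\sigma_k'=\beta,\qquad \sigma_k''=-1/V_k,\qquad V_k(e_k(T))=RT^2c_k(T).
\]
The next property compares any mode with a mode of constant heat capacity.

\begin{proposition}\label{prop:sigma}
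For $T>0$ and $E\in(0,\sup\eps_k)$, the number $\ell(E)=T+(E-e_k(T))/\bar c_k$ is positive, and
\[
\sigma_k(E)-\sigma_k(e_k(T))\le\frac{\bar c_k}{R}\log\frac{\ell(E)}{T}.
\]
\end{proposition}

\begin{proof}
Positivity follows from $e_k(T)\le\bar c_kT$. Both sides vanish at $E=e_k(T)$, and their derivatives are $\beta$ and $1/(R\ell)$. If $E<e_k(T)$, then $E=e_k(T')$ with $e_k(T)-E\le\bar c_k(T-T')$. Hence $T'\le\ell$ and $\beta\ge1/(R\ell)$. If $E>e_k(T)$, then either $\beta\le0$ or, in the same way, $E=e_k(T')$ with $T'\ge\ell$. Hence $\beta\le1/(R\ell)$. Integration from $e_k(T)$ gives the result in both cases.
\end{proof}

\section{Kinetic description}\label{sec:kin}

\subsection{Distribution function}

The mass density of molecules is $f(t,x,v,I)$, where $I=(I_1,\dots,I_K)$, and $\la\cdot\ra$ is the integral in $v$ and $I$. We call \emph{state} a function $f(v,I)$ that is positive almost everywhere and such that $f\log f$ and $(1+|v|^2)(1+|v|^4+\sum_k\eps_k^2)f$ are integrable. Its entropy is $\ent(f)=\la f\log f\ra$, and its moments are
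\begin{gather*}
\rho=\la f\ra,\qquad \rho u=\la vf\ra,\qquad \rho\Theta=\la(v-u)\otimes(v-u)f\ra,\qquad \rho E_k=\la\eps_kf\ra,\\
q_0=\la\tfrac12|v-u|^2(v-u)f\ra,\qquad q_k=\la\eps_k(v-u)f\ra\quad(1\le k\le K).
\end{gather*}
We write $q=(q_0,\dots,q_K)$. The translational temperature is given by $3R\Ttr=\Tr\Theta$, and the equilibrium temperature by $e_{tr}(T_{eq})+\sum_ke_k(T_{eq})=e_{tr}(\Ttr)+\sum_kE_k$.

\subsection{Gaussian and Maxwellian distributions}

For $E=(E_1,\dots,E_K)$, we set
\[
\N_{\rho,u,\Theta,E}=\frac{\rho}{\sqrt{\det(2\pi\Theta)}}\exp\Bigl(-\frac12(v-u)^T\Theta^{-1}(v-u)\Bigr)\prod_{k=1}^Kg_k[E_k](I_k).
\]
We denote by $\N[f]$ this Gaussian with the moments of $f$. The Maxwellian $\M[f]$ is obtained by replacing $\Theta$ by $RT_{eq}\Id$ and $E_k$ by $e_k(T_{eq})$. A direct computation gives
\begin{equation}\label{eq:HN}
\ent(\N_{\rho,u,\Theta,E})=\rho\Bigl(\log\rho-\frac32-\frac12\log\det(2\pi\Theta)-\sum_{k}\sigma_k(E_k)\Bigr).
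\end{equation}
The logarithm of a Gaussian lies in $\PP=\operatorname{span}\{1,v_i,v_iv_j,\eps_k\}$. Therefore
\begin{equation}\label{eq:gibbs}
\ent(f)-\ent(\N[f])=\la f\log(f/\N[f])\ra\ge0,
\end{equation}
with equality only for $f=\N[f]$.

\subsection{Relaxation laws}

In a space homogeneous gas, the laws to be reproduced are
\begin{align}
\frac{dE_k}{dt}&=\frac{e_k(\Ttr)-E_k}{\tau_k},\qquad 1\le k\le K,\label{eq:LT}\\
\frac{d}{dt}(\Theta-R\Ttr\Id)&=-\frac{\Theta-R\Ttr\Id}{\tau_\mu},\label{eq:stress}\\
\frac{dq_k}{dt}&=-\sum_{l=0}^KA_{kl}\,q_l,\qquad 0\le k\le K.\label{eq:flux}
\end{align}
Equation~\eqref{eq:LT} is the Landau-Teller or Jeans equation, and~\eqref{eq:flux} goes back to Mason and Monchick~\cite{MM62}. The data $\tau_k>0$, $\tau_\mu>0$ and $A$ are smooth functions of $(\rho,\Ttr)$. With all quantities evaluated at $\Ttr$, we define
\[
\Lambda=\sum_{k=1}^K\frac{e_k}{\tau_k\,e_{tr}},\qquad \hat A_{kl}=A_{kl}\sqrt{c_l/c_k}.
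\]
Our two assumptions on the data are
\begin{gather}
\Lambda\le1/\tau_\mu,\tag{P1}\label{P1}\\
\hat A+\hat A^T\ \text{is positive definite.}\tag{P2}\label{P2}
\end{gather}
For a diatomic gas with $\delta=2$, \eqref{P1} holds as soon as $\tau_{rot}$ and $\tau_{vib}$ exceed $\frac43\tau_\mu$. Onsager reciprocity corresponds to a symmetric $\hat A$, but we do not need it.

\section{A skewed ES-BGK model}\label{sec:model}

\subsection{Construction of the model}

The kinetic equation is
\begin{equation}\label{eq:model}
\partial_tf+v\cdot\nabla f=Q(f),\qquad Q(f)=\frac1\tau(\G[f]-f).
\end{equation}
The time $\tau$ is any smooth positive function of $(\rho,\Ttr)$ such that
\begin{gather}
\tau\le\tau_k\ \text{ for all }k,\qquad \tau\sum_{k=1}^K\frac{\bar c_k}{\tau_k}\le\frac32R,\label{T1}\\
\tau\,(2/\tau_\mu+\Lambda)\le3,\label{T2}\\
\|B\|<1,\quad\text{where }B=\Id-\tau\hat A,\label{T3}
\end{gather}
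and $\|\cdot\|$ is the Euclidean operator norm. Such a function always exists. Indeed, $B^TB=\Id-\tau(\hat A+\hat A^T)+\tau^2\hat A^T\hat A$, so by~\eqref{P2} the three conditions hold for all small $\tau$, locally uniformly in $(\rho,\Ttr)$. The target is built in three stages.

\paragraph{Relaxation energies and tensor.}
These are defined as in~\cite{MMP}. With $\theta_k=\tau/\tau_k$ and $\nu=1-\tau/\tau_\mu$,
\begin{equation}\label{eq:rel}
\begin{aligned}
e_k^{rel}&=(1-\theta_k)E_k+\theta_ke_k(\Ttr),\\
\tfrac32RT^{rel}&=\tfrac32R\Ttr+\sum_k\theta_k\,(E_k-e_k(\Ttr)),\\
\Pi&=RT^{rel}\Id+\nu\,(\Theta-R\Ttr\Id).
\end{aligned}
\end{equation}
The corresponding ES-BGK target is $\G_0[f]=\N_{\rho,u,\Pi,e^{rel}}$.

\paragraph{Normalized heat fluxes.}
Let $\xi=(v-u)/\sqrt{R\Ttr}$, and let $\phi=(\phi_0,\dots,\phi_K)\in\R^{3(K+1)}$ be given by
\[
\phi_0=\frac{|\xi|^2-5}{\sqrt{10}}\,\xi,\qquad \phi_k=\frac{\eps_k-E_k}{\Ttr\sqrt{Rc_k(\Ttr)}}\,\xi .
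\]
We set
\begin{equation}\label{eq:y}
m=\frac1\rho\la\phi f\ra,\qquad \Gamma=\frac1\rho\la\phi\otimes\phi\,f\ra,\qquad y=\Gamma^{-1/2}m,\qquad z=By,
\end{equation}
where $By$ means $(\sum_lB_{kl}y_l)_k$. The vector $m$ is a rescaled heat flux:
\begin{equation}\label{eq:mq}
m_k=\frac{q_k}{\rho R\Ttr^{3/2}\sqrt{c_k(\Ttr)}},\qquad0\le k\le K.
\end{equation}
The matrix $\Gamma$ is positive definite, because $f>0$ and the components of $\phi$ are linearly independent. For a Maxwellian, $m=0$ and $\Gamma=\Id$.

\paragraph{Skewed Gaussian.}
Let $\chi$ be one of the functions $\tanh$ or $\sin$. The first is monotone, and the second gives closed formulas in section~\ref{sec:red}. For $\zeta\in\R^3$, let $\gamma(\zeta)=(2\pi)^{-3/2}e^{-|\zeta|^2/2}$ and
\begin{gather}
\psi_z(\zeta,I)=z_0\cdot\zeta\,\frac{|\zeta|^2-5}{\sqrt{10}}+\sum_{k=1}^Kz_k\cdot\zeta\,\frac{\eps_k-e_k^{rel}}{\sqrt{V_k(e_k^{rel})}},\label{eq:psi}\\
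P_0(\zeta,I)=\gamma(\zeta)\prod_kg_k[e_k^{rel}](I_k),\qquad P_z=P_0\,\bigl(1+\chi(\psi_z)\bigr).\label{eq:Pz}
\end{gather}
The Gaussian moments $\int|\zeta|^{2j}\gamma\,d\zeta=3,15,105$ for $j=1,2,3$ give
\begin{equation}\label{eq:ortho}
\int\psi_z^2P_0\,d\zeta dI=|z|^2,\qquad\int\zeta\,\psi_zP_0\,d\zeta dI=0 .
\end{equation}
Finally, with $b=\int\zeta P_z\,d\zeta dI$ and $S=\Pi^{1/2}(\Id-b\otimes b)^{-1/2}$, the target is
\begin{equation}\label{eq:G}
\G[f](v,I)=\frac{\rho}{\det S}\,P_z\bigl(b+S^{-1}(v-u),I\bigr).
\end{equation}
It depends on $f$ only through the moments $X=(\rho,u,\Theta,E,m,\Gamma)$. It equals $\G_0[f]$ when $z=0$.

\begin{remark}
The choice $\tau=\tau_\mu$ gives $\nu=0$. For a symmetric $\hat A$, it is allowed when~\eqref{T1} holds and the eigenvalues of $\tau_\mu A$ lie in $(0,2)$. For particle methods, $P_z$ can be sampled without rejection: draw $(\zeta,I)$ from $P_0$, then change the sign of $\zeta$ with probability $(1-\chi(\psi_z))/2$.
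\end{remark}

\subsection{Conservation properties}

\begin{proposition}\label{prop:cons}
For every state $f$:
\begin{enumerate}
\item $e_k^{rel}\in(0,\sup\eps_k)$, $T^{rel}>0$, $\Pi$ is positive definite, and
\begin{equation}\label{eq:det}
\det\Pi\ge(T^{rel}/\Ttr)^3\det\Theta .
\end{equation}
\item $\G[f]$ is well defined and nonnegative. It has density $\rho$, velocity $u$, covariance $\Pi$ and internal energies $e_k^{rel}$.
\item $Q$ conserves mass, momentum and total energy.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Property 1]
Since $0<\theta_k\le1$, $e_k^{rel}$ is a convex combination of two points of $(0,\sup\eps_k)$. By~\eqref{eq:rel},
\[
T^{rel}/\Ttr=1-\tau\Lambda+\sum_k\theta_kE_k/e_{tr}(\Ttr).
\]
Condition~\eqref{T1} and $e_k(T)\le\bar c_kT$ give $\tau\Lambda\le1$. As $E_k>0$, we get $T^{rel}>0$ and $T^{rel}/\Ttr\ge1-\tau\Lambda$.

Now~\eqref{P1} reads $\nu\le1-\tau\Lambda$, and~\eqref{T2} reads $-2\nu\le1-\tau\Lambda$. Hence $\nu'=\nu\Ttr/T^{rel}$ lies in $[-\frac12,1]$, and
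\[
\Pi=\frac{T^{rel}}{\Ttr}\bigl(\nu'\Theta+(1-\nu')R\Ttr\Id\bigr).
\]
We conclude as in the monoatomic case~\cite{ALPP}. If $\lambda_1,\lambda_2,\lambda_3>0$ are the eigenvalues of $\Theta$, those of the matrix in parentheses are
\[
\frac{1+2\nu'}3\lambda_i+\frac{1-\nu'}3\lambda_j+\frac{1-\nu'}3\lambda_l,\qquad\{i,j,l\}=\{1,2,3\}.
\]
These are convex combinations. By the inequality of arithmetic and geometric means, their product is at least $\lambda_1\lambda_2\lambda_3$.
\end{proof}

\begin{proof}[Proof of Properties 2 and 3]
We have $P_z\ge0$ because $|\chi|\le1$. Since $\chi(\psi_z)$ is odd in $\zeta$, the densities $P_z$ and $P_0$ have the same moments of $1$, $\zeta\otimes\zeta$ and $\eps_k$. Thus $P_z$ is a probability density whose covariance in $\zeta$ is $\Id-b\otimes b$. This matrix is therefore positive definite, and $S$ is well defined. Now $\G[f]/\rho$ is the law of $(u+S(\zeta-b),I)$, whose velocity has mean $u$ and covariance $S(\Id-b\otimes b)S^T=\Pi$. Finally,~\eqref{eq:rel} gives $\frac12\Tr\Pi+\sum_ke_k^{rel}=\frac12\Tr\Theta+\sum_kE_k$.
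\end{proof}

Since $\G[f]\ge0$, the Duhamel formula shows that solutions of~\eqref{eq:model} with positive data remain positive.

\subsection{Entropy}

In view of a later variant, the next result is stated for any choice of $z$ in~\eqref{eq:psi} such that
\begin{equation}\label{eq:r}
|z|\le r|y|,\qquad r=r(\rho,\Ttr)<1 .
\end{equation}
For $z=By$, this holds with $r=\|B\|$.

\begin{proposition}\label{prop:H}
Assume \eqref{P1}, \eqref{T1}, \eqref{T2} and~\eqref{eq:r}. For every state $f$:
\begin{enumerate}
\item (Entropy controls the normalized fluxes) $\ \ent(f)\ge\ent(\N[f])+\frac12\rho|y|^2$.
\item (Cost of the skewness) $\ \ent(\G[f])\le\ent(\G_0[f])+\frac12\rho|z|^2$.
\item (Gaussian part) $\ \ent(\G_0[f])\le\ent(\N[f])$.
\item (H-theorem) We have
\begin{equation}\label{eq:Hthm}
\la Q(f)\log f\ra\le-\frac{1-r^2}{\tau}\la f\log\frac f{\N[f]}\ra-\frac1\tau\la\G[f]\log\frac{\G[f]}f\ra\le0 .
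\end{equation}
Smooth solutions of~\eqref{eq:model} thus satisfy $\partial_t\ent(f)+\nabla\cdot\la vf\log f\ra\le0$.
\item (Equilibrium) The conditions $\la Q(f)\log f\ra=0$, $Q(f)=0$ and $f=\M[f]$ are equivalent.
\end{enumerate}
\end{proposition}

The proof uses the function $\Psi(w)=\frac12[(1+w)\log(1+w)+(1-w)\log(1-w)]$ on $[-1,1]$. If a density $p$ is even under a reflection of the velocity, and $w$ is odd, then symmetrization gives
\begin{equation}\label{eq:split}
\int p(1+w)\log\bigl(p(1+w)\bigr)=\int p\log p+\int p\,\Psi(w).
\end{equation}
We show in appendix~\ref{app:Psi} that
\begin{equation}\label{eq:Psi}
\Psi(w)\ge\tfrac12w^2,\qquad\Psi(\chi(s))\le\tfrac12s^2\quad(s\in\R).
\end{equation}

\begin{proof}[Proof of Property 1]
The argument is of the kind used for thermodynamic uncertainty relations~\cite{HV}. Let $f_e(v,I)=\frac12(f(v,I)+f(2u-v,I))$ and write $f=f_e(1+w)$, so that $w$ is odd in $v-u$ and $|w|\le1$. The moments $\rho,u,\Theta,E$ of $f_e$ are those of $f$. Hence \eqref{eq:split}, \eqref{eq:Psi} and~\eqref{eq:gibbs} give
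\[
\ent(f)\ge\ent(f_e)+\tfrac12\la f_ew^2\ra\ge\ent(\N[f])+\tfrac12\la f_ew^2\ra .
\]
Let $a=\Gamma^{-1}m$. The function $a\cdot\phi$ is odd in $v-u$, and therefore
\[
\la(a\cdot\phi)\,wf_e\ra=\rho\,a\cdot m=\rho|y|^2,\qquad\la(a\cdot\phi)^2f_e\ra=\rho\,a\cdot\Gamma a=\rho|y|^2 .
\]
The Cauchy-Schwarz inequality yields $\rho|y|^2\le\la f_ew^2\ra$.
\end{proof}

\begin{proof}[Proof of Property 2]
A change of variables gives
\[
\ent(\G[f])=\rho\Bigl(\log\rho-\log\det S+\int P_z\log P_z\Bigr).
\]
The same formula gives $\ent(\G_0[f])$ when $z=0$ and $S=\Pi^{1/2}$. On the one hand, $\det S=(1-|b|^2)^{-1/2}\det\Pi^{1/2}\ge\det\Pi^{1/2}$. On the other hand, by \eqref{eq:split}, \eqref{eq:Psi} and~\eqref{eq:ortho},
\[
\int P_z\log P_z-\int P_0\log P_0=\int P_0\,\Psi(\chi(\psi_z))\le\frac12\int P_0\,\psi_z^2=\frac12|z|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Property 3]
As in~\cite{DMM}, relations \eqref{eq:HN} and~\eqref{eq:det} reduce the problem to an inequality between energies, namely
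\begin{equation}\label{eq:goal}
\frac32\log\frac{T^{rel}}{\Ttr}+\sum_k\bigl(\sigma_k(e_k^{rel})-\sigma_k(E_k)\bigr)\ge0 .
\end{equation}
We set $\ell_k=\Ttr+(E_k-e_k(\Ttr))/\bar c_k$ and $\omega_k=2\theta_k\bar c_k/(3R)$.

\emph{Step 1: internal modes.} The concavity of $\sigma_k$ and Proposition~\ref{prop:sigma} give
\[
\sigma_k(e_k^{rel})-\sigma_k(E_k)\ge\theta_k\bigl(\sigma_k(e_k(\Ttr))-\sigma_k(E_k)\bigr)\ge-\frac32\,\omega_k\log\frac{\ell_k}{\Ttr}.
\]

\emph{Step 2: translation.} By~\eqref{eq:rel}, $T^{rel}=(1-\sum_k\omega_k)\Ttr+\sum_k\omega_k\ell_k$. This is a convex combination, by~\eqref{T1}. Hence
\[
\log\frac{T^{rel}}{\Ttr}\ge\sum_k\omega_k\log\frac{\ell_k}{\Ttr}.
\]
Together, the two steps prove~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Property 4]
Properties 2 and 3, then~\eqref{eq:r} and Property 1, imply
\begin{equation}\label{eq:chain}
\ent(\G[f])-\ent(\N[f])\le\tfrac12\rho r^2|y|^2\le r^2\bigl(\ent(f)-\ent(\N[f])\bigr).
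\end{equation}
Moreover,
\[
\tau\la Q(f)\log f\ra=\ent(\G[f])-\ent(f)-\la\G[f]\log(\G[f]/f)\ra .
\]
The last bracket lies in $[0,+\infty]$, since $\G[f]$ and $f$ have the same mass. With \eqref{eq:chain} and~\eqref{eq:gibbs}, this gives~\eqref{eq:Hthm}.
\end{proof}

\begin{proof}[Proof of Property 5]
If $\la Q(f)\log f\ra=0$, then~\eqref{eq:Hthm} forces $f=\N[f]$ and $\G[f]=f$. The second equality gives $e_k^{rel}=E_k$ and $\Pi=\Theta$. By~\eqref{eq:rel}, $E_k=e_k(\Ttr)$ and $\Theta=R\Ttr\Id$, so that $f=\N[f]=\M[f]$. Conversely, if $f=\M[f]$, then $y=z=0$ and $\G[f]=\G_0[f]=f$. Thus $Q(f)=0$, which implies the first condition.
\end{proof}

\begin{remark}
Take a rotor with $\delta=2$, one oscillator, $\tau=\tau_\mu/\Pr$ and $A=\Id/\tau$. Then $z=0$, and~\eqref{eq:model} is the model of~\cite{MMP}. Our conditions become
\[
\theta_{rot},\theta_{vib}\le1,\qquad\theta_{rot}+\theta_{vib}\le\frac32,\qquad\tau\Lambda\le\min\Bigl(\frac1{\Pr},\,3-\frac2{\Pr}\Bigr).
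\]
The H-theorem of~\cite{MMP} assumes $\frac23<\Pr\le1$, $\theta_{rot}+\theta_{vib}\le\frac35$ and $\frac2{3R}\sum_k\theta_kc_k(\Ttr)<3-2/\Pr$. These conditions imply ours, because $e_k(T)\le c_k(T)T$ for both modes. The constant $\frac32$ cannot be increased uniformly in temperature: beyond it, $T^{rel}$ is negative for large $\Ttr$ and small $E_k$.
\end{remark}

\section{Relaxation phenomena}\label{sec:relax}

In this section $f$ does not depend on $x$, so that $\rho$ and $u$ are constant.

\subsection{Relaxation of energies and stress}

\begin{proposition}\label{prop:LT}
The laws \eqref{eq:LT} and~\eqref{eq:stress} hold exactly, for every state.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cons}, $\tau\,dE_k/dt=e_k^{rel}-E_k$ and $\tau\,d\Theta/dt=\Pi-\Theta$. The first relation is~\eqref{eq:LT}. The traceless part of the second is~\eqref{eq:stress}, since $\nu-1=-\tau/\tau_\mu$.
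\end{proof}

\subsection{Relaxation of the heat fluxes}

We measure the distance of the moments $X$ to their equilibrium values by
\[
d=\frac{|\Theta-R\Ttr\Id|+\sum_k|E_k-e_k(\Ttr)|}{R\Ttr}+|m|+|\Gamma-\Id| .
\]
The estimates below are for $d\to0$, locally uniformly in $(\rho,\Ttr)$.

\begin{proposition}\label{prop:flux}
\begin{enumerate}
\item With $z=By$, we have $dq/dt=-Aq+O(d\,|q|)$.
\item There is a smooth function $z(X)$ that satisfies~\eqref{eq:r} for all $X$, and for which \eqref{eq:flux} holds exactly on a neighborhood of $\{d=0\}$. Propositions \ref{prop:cons}, \ref{prop:H} and~\ref{prop:LT} hold for this variant.
\end{enumerate}
\end{proposition}

\begin{proof}
We regard $z$ as a free variable and set $\Phi(z)=\la\phi\,\G\ra/\rho$. This is the heat flux of the target, rescaled as in~\eqref{eq:mq}. Since $\tau\,dq/dt=q(\G)-q$, the law~\eqref{eq:flux} is equivalent to $\Phi(z)=Bm$.

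The derivatives of $\chi$ are bounded, so $\Phi$ is smooth in $(z,\rho,\Theta,E)$. We have $\Phi(0)=0$, because $\G_0$ is even in $v-u$. Since $\chi(s)=s+O(s^3)$, relation~\eqref{eq:ortho} shows that $b=O(|z|^3)$. When $\Theta=R\Ttr\Id$ and $E_k=e_k(\Ttr)$, we thus have
\begin{equation}\label{eq:dG}
\partial_z\G|_{z=0}=\M\phi,\qquad\partial_z\Phi(0)=\Id .
\end{equation}
Consequently,
\[
\Phi(z)=z+O\bigl((d+|z|)|z|\bigr),\qquad y=m+O(d\,|m|).
\]
For $z=By$, this gives $\Phi(z)=Bm+O(d\,|m|)$, which is the first property.

By~\eqref{eq:dG} and the implicit function theorem, the equation $\Phi(z)=Bm$ has a unique small solution $z^*$ near $\{d=0\}$. It is smooth, and $z^*=Bm+O(d\,|m|)$. With $r=(1+\|B\|)/2$, we therefore have $|z^*|\le r|y|$ on an open neighborhood $U$ of $\{d=0\}$. Let $\vartheta(X)\in[0,1]$ be a smooth function supported in $U$ and equal to $1$ on a smaller neighborhood. Then $z=\vartheta z^*+(1-\vartheta)By$ has the required properties.
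\end{proof}

\section{Chapman-Enskog analysis}\label{sec:CE}

We replace $Q$ by $Q/\Kn$ and expand $f=\M(1+\Kn\,h)+O(\Kn^2)$, where $\M=\M[f]$. As usual, this expansion is formal. We write $T=T_{eq}$ and $p=\rho RT$, and all coefficients are evaluated at $(\rho,T)$.

\subsection{Euler asymptotics}

At leading order, the conservation laws give, with $D_t=\partial_t+u\cdot\nabla$,
\[
D_t\rho=-\rho\,\nabla\cdot u,\qquad\rho D_tu=-\nabla p,\qquad c_vD_tT=-RT\,\nabla\cdot u .
\]
Let $\mathcal E=\frac12|v-u|^2-\frac32RT+\sum_k(\eps_k-e_k(T))$, so that $\partial_T\log\M=\mathcal E/(RT^2)$. With $\xi$ and $\phi$ computed from $\M$, the chain rule gives, up to $O(\Kn)$,
\begin{equation}\label{eq:DM}
(\partial_t+v\cdot\nabla)\log\M=(\xi\otimes\xi-\Id):\nabla u-\frac{\mathcal E}{c_vT}\nabla\cdot u+\sum_{k=0}^K\sqrt{\frac{c_k}T}\,\phi_k\cdot\nabla T .
\end{equation}

\subsection{Navier-Stokes limit}

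\begin{proposition}\label{prop:NS}
Up to $O(\Kn^2)$, the moments of $f$ satisfy the compressible Navier-Stokes equations. In dimensional variables,
\[
\rho\Theta=p\,\Id-\mu\Bigl(\nabla u+\nabla u^T-\frac23\nabla\cdot u\,\Id\Bigr)-\mu_b\,\nabla\cdot u\,\Id,\qquad q_k=-\kappa_k\nabla T,
\]
where
\begin{equation}\label{eq:coef}
\mu=p\,\tau_\mu,\qquad\mu_b=\frac{pR}{c_v^2}\sum_{k=1}^K\tau_kc_k,\qquad\kappa_k=p\sum_{l=0}^K(A^{-1})_{kl}\,c_l .
\end{equation}
Any positive values of $\kappa_0,\dots,\kappa_K$ can be obtained with $\tau_\mu$ and the $\tau_k$ unchanged. In particular, $\Pr=\mu c_p/\sum_k\kappa_k$ can take any value in $(0,+\infty)$.
\end{proposition}

\begin{proof}
Let $-\M\mathcal Lh$ be the differential of $Q$ at $\M$ in the direction $\M h$. The correction $h$ is orthogonal to the collision invariants, and $-\mathcal Lh$ equals the right-hand side of~\eqref{eq:DM}.

The differential of $\G$ takes its values in $\M\,(\PP\oplus\operatorname{span}\phi)$, by~\eqref{eq:dG} and because $\log\G_0\in\PP$. Its moments are given by Propositions \ref{prop:LT} and~\ref{prop:flux}. Hence $\mathcal L$ is block diagonal in $L^2(\M)$. It acts on $\PP$ by the linearized laws \eqref{eq:LT}--\eqref{eq:stress}, on $\operatorname{span}\phi$ by $\hat A$, and on the orthogonal complement by $1/\tau$. Its kernel is the space of collision invariants, and its range is their orthogonal complement. Thus $h$ exists and is unique.

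We now take the moments of the equation for $h$ against the traceless part of $\xi\otimes\xi$, against $\eps_k$, and against $\phi_k$. To first order, we get
\begin{gather*}
p\Bigl(\nabla u+\nabla u^T-\frac23\nabla\cdot u\,\Id\Bigr)=-\frac{\rho}{\tau_\mu}(\Theta-R\Ttr\Id),\\
\frac{RTc_k}{c_v}\nabla\cdot u=\frac{E_k-e_k(\Ttr)}{\tau_k},\qquad p\,c_k\nabla T=-\sum_lA_{kl}q_l .
\end{gather*}
The first and third relations give $\mu$ and $\kappa_k$. To first order, the definition of $T_{eq}$ reads $c_v(\Ttr-T)+\sum_k(E_k-e_k(\Ttr))=0$. With the second relation, this gives $\rho R(\Ttr-T)=-\mu_b\nabla\cdot u$.

Finally, the matrix $A=\diag(p\,c_k/\kappa_k)$ satisfies~\eqref{P2} for any positive $\kappa_k$.
\end{proof}

The coefficients~\eqref{eq:coef} do not depend on $\tau$ or on $\chi$. They have the same form as those derived from the relaxation laws in~\cite{LW}.

\section{Reduced model}\label{sec:red}

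\subsection{The reduced distribution technique}

In this section each mode is a rotor or a harmonic oscillator, so that $V_k(E)=2E^2/\delta$ or $V_k(E)=E(E+RT_0)$. Following~\cite{HH,DMM}, we keep only the marginals
\[
\F=(F,H_1,\dots,H_K),\qquad F=\int f\,dI,\qquad H_k=\int\eps_kf\,dI .
\]
They determine $\rho,u,\Theta,E$ and $m$, but not $\Gamma$. We therefore replace $\Gamma$ in~\eqref{eq:y} by $\diag(\Gamma_0,\dots,\Gamma_K)$, where
\begin{equation}\label{eq:Gred}
\begin{gathered}
\Gamma_0=\frac{\la\phi_0\otimes\phi_0\,F\ra_v}{\rho},\qquad\Gamma_k=\frac{\la\xi\otimes\xi\,W_k\ra_v}{\rho R\Ttr^2c_k(\Ttr)},\\
W_k=V_k(E_k)F+\tfrac13V_k'(E_k)(H_k-E_kF),
\end{gathered}
\end{equation}
and $\la\cdot\ra_v$ is the integral in $v$. For a rotor and for an oscillator, respectively,
\[
W_k=\frac{2E_k}{3\delta}(E_kF+2H_k),\qquad W_k=\frac{E_k(E_k+2RT_0)F+(2E_k+RT_0)H_k}{3}.
\]
Hence $W_k>0$ and the new matrix is positive definite. It is again the identity for a Maxwellian. With this choice, the marginals of~\eqref{eq:model} satisfy the closed system
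\begin{equation}\label{eq:red}
\partial_t\F+v\cdot\nabla\F=\frac1\tau(\GG[\F]-\F),
\end{equation}
where $\GG=(G_0,\dots,G_K)$ collects the marginals of $\G$.

For $\chi=\sin$, these marginals are elementary functions. We write $\psi_z=\alpha(\zeta)+\sum_ks_k(\zeta)\eps_k$. The characteristic function of $\eps_k$ under $g_k[e_k^{rel}]$ is, for the two types of mode,
\[
\Omega_k(s)=\Bigl(1-\frac{2\mathrm i s\,e_k^{rel}}{\delta}\Bigr)^{-\delta/2},\qquad\Omega_k(s)=\Bigl(1-\frac{e_k^{rel}}{RT_0}\bigl(e^{\mathrm isRT_0}-1\bigr)\Bigr)^{-1}.
\]
Since $\sin\psi_z=\operatorname{Im}e^{\mathrm i\psi_z}$, we find, at $\zeta=b+S^{-1}(v-u)$,
\begin{align*}
G_0&=\frac{\rho\,\gamma(\zeta)}{\det S}\Bigl[1+\operatorname{Im}\Bigl(e^{\mathrm i\alpha}\prod_l\Omega_l(s_l)\Bigr)\Bigr],\\
G_k&=\frac{\rho\,\gamma(\zeta)}{\det S}\Bigl[e_k^{rel}-\operatorname{Re}\Bigl(e^{\mathrm i\alpha}\,\Omega_k'(s_k)\prod_{l\ne k}\Omega_l(s_l)\Bigr)\Bigr].
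\end{align*}
The vector $b=\int\zeta\,\gamma\operatorname{Im}(e^{\mathrm i\alpha}\prod_l\Omega_l)\,d\zeta$ costs one more quadrature in velocity.

\subsection{Reduced entropy}

As in~\cite{DMM}, the reduced entropy is the minimum of $\ent$ for given marginals:
\[
\entred(\F)=\la\eta(\F)\ra_v,\qquad\eta(\F)=F\log F-F\sum_k\sigma_k(H_k/F).
\]
The function $\eta$ is strictly convex, since its Hessian form is
\[
\frac{dF^2}F+\sum_k\frac{(dH_k-H_k\,dF/F)^2}{F\,V_k(H_k/F)} .
\]

\begin{proposition}\label{prop:red}
Let $y$ be defined with~\eqref{eq:Gred}, and let $\F$ be the marginals of a state $f$.
\begin{enumerate}
\item We have $\ent(f)\ge\entred(\F)\ge\ent(\N[f])+\frac12\rho|y|^2$. All the results of sections \ref{sec:model}--\ref{sec:CE} thus hold for this choice of $y$.
\item (H-theorem) Smooth solutions of~\eqref{eq:red} satisfy
\[
\partial_t\entred(\F)+\nabla\cdot\la v\,\eta(\F)\ra_v=\frac1\tau\la D\eta(\F)\cdot(\GG[\F]-\F)\ra_v\le0 .
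\]
The right-hand side vanishes if and only if $\F$ consists of the marginals of $\M[f]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Property 1]
The first inequality is the definition of $\entred$. For the second, let $x_k=H_k/F-E_k$ and
\[
D_k(x)=\sigma_k(E_k)+\sigma_k'(E_k)\,x-\sigma_k(E_k+x).
\]
Since $\la Fx_k\ra_v=0$, relation~\eqref{eq:HN} gives
\[
\entred(\F)-\ent(\N[f])=\Bigl[\la F\log F\ra_v-\rho\Bigl(\log\rho-\frac32-\frac12\log\det(2\pi\Theta)\Bigr)\Bigr]+\sum_k\la FD_k(x_k)\ra_v .
\]
The square bracket is at least $\frac12\rho|y_0|^2$, by Property 1 of Proposition~\ref{prop:H} with $K=0$.

For the other terms, appendix~\ref{app:D} shows that $FD_k(x_k)\ge(Fx_k)^2/(2W_k)$. Let $a=\Gamma_k^{-1}m_k$ and $V=R\Ttr^2c_k(\Ttr)$. Then
\[
\la(a\cdot\xi)\,Fx_k\ra_v=\rho\sqrt V\,|y_k|^2,\qquad\la(a\cdot\xi)^2W_k\ra_v=\rho V|y_k|^2 .
\]
By the Cauchy-Schwarz inequality, $\rho|y_k|^2\le\la(Fx_k)^2/W_k\ra_v\le2\la FD_k(x_k)\ra_v$. Summing over $k$ proves the inequality.

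The rest of sections \ref{sec:model}--\ref{sec:CE} uses only this bound and the fact that $\Gamma$ is a positive definite matrix of moments, equal to $\Id$ at equilibrium.
\end{proof}

\begin{proof}[Proof of Property 2]
The equality is the chain rule. By convexity, $\la D\eta(\F)\cdot(\GG-\F)\ra_v\le\entred(\GG)-\entred(\F)$. Properties 2 and 3 of Proposition~\ref{prop:H} and the previous bound give
\[
\entred(\GG)\le\ent(\G)\le\ent(\N[f])+\tfrac12\rho r^2|y|^2\le\entred(\F)-\tfrac12\rho(1-r^2)|y|^2 .
\]
This proves the inequality. If the entropy production vanishes, then $y=0$, and $\GG=\F$ by strict convexity. Hence $\G=\G_0$, $\Pi=\Theta$ and $e_k^{rel}=E_k$, so that $\G=\M[f]$. The converse is immediate.
\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

\subsection{Conditions on the relaxation rates}

Here $Q$ is any collision operator, of BGK type or not, that conserves mass, momentum and energy. We write $(g,h)=\la gh\M\ra/\rho$ for a fixed Maxwellian $\M$.

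\begin{proposition}\label{prop:nec}
\begin{enumerate}
\item Assume that, for every initial state, $\partial_tf=Q(f)$ has a global nonnegative solution that satisfies \eqref{eq:LT} and~\eqref{eq:stress}. Then~\eqref{P1} holds.
\item Assume that $\la Q(f)\log f\ra\le0$ for all states. Assume also that $Q(\M(1+sh))/s\to-\M\mathcal Lh$ in $L^1$ as $s\to0$, for every bounded $h$. If $\mathcal L$ is bounded on $L^2(\M)$ and satisfies the linearized law~\eqref{eq:flux}, that is $(\phi,\mathcal Lh)=\hat A(\phi,h)$, then $\hat A+\hat A^T$ is positive semidefinite.
\end{enumerate}
\end{proposition}

\begin{proof}
With energy conservation, \eqref{eq:LT}--\eqref{eq:stress} form a closed differential system for $(\Theta,E)$, which is smooth where $\Tr\Theta>0$. At the point $\Theta=\diag(0,\frac32RT,\frac32RT)$, $E=0$, it gives
\[
\frac{d\Theta_{11}}{dt}=RT\Bigl(\frac1{\tau_\mu}-\Lambda\Bigr).
\]
Suppose that this is negative. By continuous dependence, $\Theta_{11}$ then becomes negative for all nearby initial values. Some of these are the moments of Gaussian states, which contradicts $f\ge0$.

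For the second property, let $f=\M(1+sh)$. By conservation,
\[
0\ge\la Q(f)\log f\ra=\la Q(f)\log(1+sh)\ra=-s^2\rho\,(h,\mathcal Lh)+o(s^2).
\]
Thus $(h,\mathcal Lh)\ge0$ for bounded $h$, and then for all $h\in L^2(\M)$ by density. The choice $h=a\cdot\phi$ gives $a\cdot\hat Aa\ge0$.
\end{proof}

\subsection{The need for further moments}

Targets of Shakhov or Rykov type depend on $f$ only through $(\rho,u,\Theta,E,q)$. We show that no nonnegative modification of them, with the same arguments, can keep the dependence on $q$ and satisfy the H-theorem. The mechanism is a vanishing mass at very large velocity, which is familiar from Junk's study of maximum entropy closures~\cite{junk}.

\begin{proposition}\label{prop:nogo}
Assume that all the modes are infinite. Let $Q(f)=(G[f]-f)/\tau(\rho,\Ttr)$ be conservative and satisfy \eqref{eq:LT}--\eqref{eq:stress}, with a target $G[f]\ge0$ that depends only on $(\rho,u,\Theta,E,q)$. If $\la Q(f)\log f\ra\le0$ for all states, then
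\[
G[f]=\M[f]\quad\text{whenever}\quad\Theta=R\Ttr\Id\ \text{ and }\ E_k=e_k(\Ttr)\ \text{ for all }k,
\]
whatever the value of $q$. Consequently, such a model can satisfy~\eqref{eq:flux} to first order only with $A=\Id/\tau$, and then $\kappa_k=\tau pc_k$ and $\Pr\ge2/3$.
\end{proposition}

\begin{proof}
Let $f_0$ be a state with these values of $\Theta$ and $E$. We set $T=\Ttr$, $G=G[f_0]$ and $\M=\M[f_0]$. The assumptions imply that $G$, $f_0$ and $\M$ have the same moments against $\PP$. We suppose that $G\ne\M$, and we write $J(g)=\la g\log(g/\M)\ra$.

\emph{Step 1: a bounded perturbation.} There is a bounded $h$ orthogonal to $\PP$ in $L^2(\M)$ such that $\la hG\ra>0$. Otherwise, the linear form $h\mapsto\la h(G-\M)\ra$ would vanish on the common kernel of the forms $(\cdot,\varphi)$, $\varphi\in\PP$. We would then have $G-\M=\M\varphi$ for some $\varphi\in\PP$, and $\la\varphi^2\M\ra=\la\varphi(G-\M)\ra=0$, contrary to $G\neq\M$.

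We fix $s>0$ so small that $f^s=\M(1+sh)\ge\M/2$ and
\[
\Delta:=\la G\log(1+sh)\ra-J(f^s)=s\la hG\ra+O(s^2)>0 .
\]

\emph{Step 2: restoring the heat fluxes.} Let $L$ be large, let $n_0,\dots,n_K$ be unit vectors, and let $a_0,\dots,a_K\ge0$. Let $N_k$ be the Gaussian with density $\rho$, velocity $u+Ln_k$, covariance $RT\Id$ and internal energies $e_l(T)$, except that mode $k$ has energy $L^2$ when $k\ge1$. We set $\Sigma_L=L^{-3}\sum_ka_kN_k$. Its moments against $\PP$ are $O(1/L)$, while
\[
\la\tfrac12|v-u|^2(v-u)\Sigma_L\ra\to\frac\rho2\sum_{k=0}^Ka_kn_k,\qquad\la\eps_k(v-u)\Sigma_L\ra\to\rho\,a_kn_k\quad(k\ge1).
\]
We choose the vectors $a_kn_k$ so that these limits form the vector $q(f_0)-q(f^s)$.

A basis of $\PP$ and the components of the flux functions are linearly independent, so they admit a dual family of bounded functions. Hence there is $r_L$, with $\|r_L\|_\infty\to0$, such that the state
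\[
f_L=f^s+\M r_L+\Sigma_L
\]
has exactly the same moments $(\rho,u,\Theta,E,q)$ as $f_0$. In particular, $G[f_L]=G$.

\emph{Step 3: entropy production.} Since $\sigma_k$ is increasing for an infinite mode, $J(N_k)=O(L^2)$. With $\lambda=L^{-3}\sum_ka_k$, the convexity of $J$ gives
\[
J(f_L)\le(1-\lambda)\,J\Bigl(\frac{f^s+\M r_L}{1-\lambda}\Bigr)+L^{-3}\sum_ka_kJ(N_k)=J(f^s)+o(1).
\]
Now $\log\M\in\PP$, $G\ge0$ and $\Sigma_L\ge0$, so that
\[
\tau\la Q(f_L)\log f_L\ra=\la G\log\frac{f_L}{\M}\ra-J(f_L)\ge\la G\log(1+sh+r_L)\ra-J(f_L)\ge\Delta+o(1).
\]
This is positive for large $L$, which is a contradiction. Thus $G=\M$.

\emph{Step 4: transport coefficients.} At the states considered, we now have $dq/dt=-q/\tau$. Hence $A=\Id/\tau$, $\kappa_k=\tau pc_k$ and $\Pr=\tau_\mu/\tau$. Finally, the covariance of $G[f]$ is the tensor $\Pi$ of~\eqref{eq:rel}, and it must be nonnegative. With $E_k=e_k(T)$ and $\Theta\to\diag(3RT,0,0)$, we get $1+2\nu\ge0$, that is $\tau\le\frac32\tau_\mu$.
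\end{proof}

For the states $f_L$, the sixth moment grows without bound when $\Sigma_L\neq0$. The matrix $\Gamma$ detects this, which is why the model~\eqref{eq:model} escapes the obstruction.

\section{Conclusion}

We have obtained a nonnegative BGK model that satisfies the H-theorem and recovers the relaxation of the stress, of every internal energy and of every heat flux. It exists for all data that satisfy \eqref{P1} and~\eqref{P2}. Up to the degenerate case of~\eqref{P2}, no positive and entropic model with the same relaxation laws can cover more. For rotors and harmonic oscillators, it reduces to $K+1$ distributions of the velocity alone.

The heat flux law is not exact far from equilibrium, where the normalization and the saturation alter the rates. We have not studied the Cauchy problem, and no simulation has been carried out. A comparison with DSMC, including the effect of the statistical noise in the sixth moments, is the natural next step.

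\appendix

\section{Inequalities for $\Psi$}\label{app:Psi}

We prove~\eqref{eq:Psi}. The function $\Psi$ is even, with $\Psi(0)=0$ and $\Psi'(w)=\artanh w\ge w$ on $[0,1)$. This gives $w^2/2\le\Psi(w)\le\Psi(1)=\log2$.

For the second inequality, it is enough to take $s\ge0$. If $\chi=\tanh$, then $\frac d{ds}\Psi(\tanh s)=s/\cosh^2s\le s$. If $\chi=\sin$ and $s<\pi/2$, then
\[
\frac d{ds}\Psi(\sin s)=\cos s\int_0^s\frac{dt}{\cos t}\le s .
\]
If $s\ge\pi/2$, then $\Psi(\sin s)\le\log2<\pi^2/8\le s^2/2$.

\section{A lower bound for rotors and oscillators}\label{app:D}

We drop the index $k$ and prove that, for $E>0$ and $E+x>0$,
\begin{equation}\label{eq:bern}
D(x)\ge\frac{x^2}{2\bigl(V(E)+\frac13V'(E)\,x\bigr)} .
\end{equation}
After multiplication by $F$, this is the bound used in section~\ref{sec:red}. For a rotor, it is equivalent to the elementary inequality behind the usual proof of Pinsker's inequality.

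In both cases, $1/V(E)=\int(E+s)^{-2}\lambda(ds)$ for a positive measure $\lambda$. For a rotor, $\lambda$ is the mass $\delta/2$ at $s=0$. For an oscillator, it is the uniform probability on $[0,RT_0]$. Since $D(0)=D'(0)=0$ and $D''(x)=1/V(E+x)$, we get
\[
D(x)=\int\Bigl[\frac x{E+s}-\log\Bigl(1+\frac x{E+s}\Bigr)\Bigr]\lambda(ds)
=\frac{x^2}{2V(E)}\,\mathbb E\Bigl[\Bigl(1+\frac{tx}{E+s}\Bigr)^{-1}\Bigr].
\]
Here $t$ and $s$ are independent, with laws $2t\,dt$ on $[0,1]$ and $V(E)(E+s)^{-2}\lambda(ds)$. We have $\mathbb E[t]=\frac23$, and
\[
\mathbb E\Bigl[\frac1{E+s}\Bigr]=-\frac{V(E)}2\Bigl(\frac1V\Bigr)'(E)=\frac{V'(E)}{2V(E)} .
\]
Jensen's inequality for the function $Y\mapsto1/Y$ gives~\eqref{eq:bern}.

\end{document}
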